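# Exact trapping threshold, stability and generic chaos of the harmonically driven barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

The classical motion in a square barrier with harmonically oscillating position is analyzed rigorously, without restriction to weak barriers or fast driving. Trapped orbits of any kind exist if and only if the barrier height does not exceed an explicit threshold. Below the threshold the central periodic orbit is always elliptic, and its rotation number is found in closed form. For every width it is surrounded by a KAM island at all but finitely many heights. Horseshoes exist on an open and dense subset of the whole trapping region, and the scattering is chaotic for almost all parameters near the threshold. The proof of chaos continues the collision map to complex parameters, where it degenerates into the Hénon map.

## I. Introduction

Periodically driven potentials model electrons in ac-biased semiconductor structures, atoms in laser fields and cold atoms at optical barriers. Their classical phase space is typically mixed. Stable islands and chaotic scattering have been observed in driven square and Gaussian wells [1,2]. Even a repulsive potential can bind a particle, as was proved with Moser's theorem for a hard disk in weak crossed fields [3].

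Koch, Lenz, Petri, Diakonos and Schmelcher [4] studied such trapping for the laterally oscillating square barrier. They derived the parameter range in which a symmetric orbit with four collisions per period exists. On the basis of simulations they reported that this orbit is the center of a KAM island, that the scattering is chaotic, and that no bound orbit survives outside this range. Later work on the model concerned transmission and quantum-classical correspondence [5]. To our knowledge none of the three observations has been proved.

Two obstacles stand in the way. First, excluding bound orbits requires control of every possible sequence of reflections and transmissions. Second, the separatrix splitting near the center of the island is exponentially small. Theorems on generic chaos [6,7] use perturbations in a function space and do not apply to a given two-parameter family. Asymptotic formulas for the splitting [8] contain a Stokes constant that must be shown to be nonzero, which is known for particular maps such as the Hénon map [9,10].

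We remove the first obstacle with a Lyapunov function that works exactly down to the threshold. For the second we show that every resonance curve of the barrier, continued to complex parameters, ends at a Hénon map. Ushiki's theorem [11] forbids coinciding separatrices there. The use of analyticity in a parameter to obtain generic splitting is familiar, see e.g. [12]. What is new here is the connection between the barrier and the Hénon map.

Section II introduces the collision map. Section III determines the trapping region, the stable island and the chaotic sets. Section IV treats the scattering, and Section V gives a summary.

## II. The model and its mapping

We use the scaled units of [4] with a shifted time origin. The barrier has center $\sin t$, width $l=2h>0$ and height $V>0$ (called $V_0$ in [4]). The particle has position $x$ and velocity $v$, and it moves freely between collisions. At a transmission its speeds relative to the barrier, $u$ outside and $s$ inside, obey

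$$u^2=s^2+V. \tag{1}$$

A particle arriving from outside with $u^2<V$ is reflected. In the grazing case $s=0$ any continuation compatible with these rules is allowed. Only contacts that change $v$ count as collisions. Every collision with the right edge increases $v$, and every collision with the left edge decreases it. Collisions cannot accumulate in finite time (see the Appendix).

An orbit is *trapped* if it has infinitely many collisions as $t\to+\infty$. Any other orbit escapes or ends at rest. A *passage* is a flight inside the barrier that enters through one edge and leaves through the other.

For $0<\theta<\pi/2$ put

$$\sigma=\sin\theta,\quad c=\cos\theta,\quad \alpha=\frac\pi2-\theta,\quad w=\frac{\sigma-h}{\theta},\quad s=c-w .$$

Let $h<1$. Then $w$ vanishes at $\theta_0=\arcsin h$. The function $\theta s=h-\sigma+\theta c$ is strictly decreasing and vanishes at some $\theta_g\in(\theta_0,\pi/2)$.

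For $\theta_0<\theta<\theta_g$ the symmetric orbit of [4] has $x=wt$ for $|t|\le\theta$, rests until $t=\pi-\theta$, and satisfies $x(t+\pi)=-x(t)$. It has no further collisions, because $x-\sin t$ decreases from $h$ to $-h$ on $[-\theta,\theta]$ and stays below $-h$ on $(\theta,\pi-\theta)$. Condition (1) becomes

$$V=f(\theta):=c^2-s^2 .$$

We define

$$a=\frac{\theta\sigma w}{s^2},\qquad b=\frac{\alpha\sigma w}{c^2},\qquad D=(1-a)(1-b). \tag{2}$$

At fixed width, $w'=s/\theta>0$ and $s'<0$ on $(\theta_0,\theta_g)$. Hence $a$ increases from $0$ to $\infty$, with $a'>0$. The quantity $b=(\alpha\cot\alpha)\,w/c$ also increases and lies in $(0,1)$. Since $f'=2s^2(1-a)/\theta$, the function $f$ has a unique maximum, at the point $\theta_c$ where $a=1$. We set

$$V_c(l)=f(\theta_c)\quad(l<2),\qquad V_c(l)=0\quad(l\ge2).$$

In the region $\mathcal T=\{0<l<2,\ 0<V<V_c(l)\}$, the solution of $f(\theta)=V$ with $\theta<\theta_c$ is the *central orbit*.

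Near a symmetric orbit, the $n$th passage lasts from $n\pi-\theta_n^-$ to $n\pi+\theta_n^+$. Let $\vartheta$ be one of the phases $\theta_n^\pm$. Let $\vartheta^{\rm in}=\theta_n^\mp$ and $\vartheta^{\rm out}=\theta_{n\pm1}^\mp$ be its neighbors across the inner and outer flights. Equation (1) reads

$$\Big[\cos\vartheta+\frac{\sin\vartheta-\sin\vartheta^{\rm out}}{\pi-\vartheta-\vartheta^{\rm out}}\Big]^2-\Big[\cos\vartheta-\frac{\sin\vartheta+\sin\vartheta^{\rm in}-2h}{\vartheta+\vartheta^{\rm in}}\Big]^2=V. \tag{3}$$

This defines the half-period map $F:(\theta_n^-,\theta_n^+)\mapsto(\theta_{n+1}^-,\theta_{n+1}^+)$, with fixed point $(\theta,\theta)$.

Equation (3) says that the action $\frac12\int(v^2-V\mathbf 1_{\rm inside})\,dt$ is stationary with respect to the collision times. Therefore $F$ preserves the area form given by the mixed second derivative of the action of a passage. This form is $s^-s^+\,d\theta^-\wedge d\theta^+/(\theta^-+\theta^+)$, where $s^\pm$ are the inner relative speeds.

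Write $\vartheta=\theta+\xi$, $T=\tan\theta$, $\omega=w/c$, and

$$B(\xi)=\sin\xi-T(1-\cos\xi),\qquad C=\cos\xi-T\sin\xi,$$

$$W=\frac{B(\xi)+B(\xi^{\rm in})-\omega(\xi+\xi^{\rm in})}{2\theta+\xi+\xi^{\rm in}},\qquad \Pi=\frac{B(\xi)-B(\xi^{\rm out})}{2\alpha-\xi-\xi^{\rm out}} .$$

Dividing (3) by $c^2$ gives

$$\big[2\omega(C-1-W)+W(2C-W)\big]+\Pi(2C+\Pi)=0. \tag{4}$$

We multiply by $\theta/(1-\omega)^2$ and separate the linear terms:

$$(1-2a)\xi+\xi^{\rm in}+\gamma(\xi-\xi^{\rm out})+N_1+\gamma N_2=0. \tag{5}$$

Here

$$a=\frac{\theta T\omega}{(1-\omega)^2},\qquad b=\alpha T\omega,\qquad \gamma=\frac{\theta}{\alpha(1-\omega)^2}=\frac ab .$$

The term $N_1$ is the nonlinear part of the bracket in (4), times $\theta/(1-\omega)^2$. The term $N_2$ is the nonlinear part of $\alpha\Pi(2C+\Pi)$. By the implicit function theorem, $F$ is holomorphic near its fixed point and in the parameters, for all complex $(\theta,w)$ with $\theta\alpha cs\ne0$.

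## III. Phase space structure

### A. The trapping region

**Theorem 1.** *Trapped orbits exist if and only if $l<2$ and $V\le V_c(l)$. For $V=V_c$, the symmetric orbit is the only one trapped in both time directions. For $V_c<V\le1$, the number $N$ of passages of any orbit satisfies*

$$N\le 2+\frac{1-\sqrt V}{\sqrt{1+V-V_c}-1}, \tag{6}$$

*and $N\le1$ for $V>1$.*

*Proof.* While the particle is outside the barrier, let $P$ be its outward laboratory velocity: $P=v$ on the right and $P=-v$ on the left. A reflection increases $P$. So does an entry followed by an exit through the same edge. It remains to examine passages.

By symmetry, consider a passage from the right edge to the left edge, between the times $t_{1,2}=m\mp\theta$. Here $\theta>0$ is arbitrary. The velocity inside is

$$\bar w=(\cos m\,\sin\theta-h)/\theta ,$$

and the inner relative speeds are $s_i=\cos t_i-\bar w\ge0$. Their mean is $\bar s=\bar c-\bar w$, where $\bar c=\cos m\cos\theta$.

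Before the passage $P=\cos t_1-\sqrt{s_1^2+V}$, and after it $P=\sqrt{s_2^2+V}-\cos t_2$. By convexity the gain satisfies

$$\delta P\ge2\big(\sqrt{\bar s^2+V}-\bar c\big). \tag{7}$$

If $\bar w\le0$, then $\bar c\le\bar s$.

Now let $\bar w>0$, which requires $h<1$. Then $\theta\le\pi$, since otherwise $x-\sin t=h+2\pi\bar w>h$ at the time $t_1+2\pi$, during the passage. From $\cos m\sin\theta>h$ and $\bar c>0$ we get $\cos m>0$ and $\theta_0<\theta<\pi/2$. Moreover,

$$\bar s=\frac h\theta-\cos m\Big(\frac{\sin\theta}\theta-\cos\theta\Big)\ge s(\theta).$$

With $s_+=\max(s,0)$ it follows that

$$\bar c^2-\bar s^2\le\cos^2m\,\cos^2\theta-s_+(\theta)^2\le V_c. \tag{8}$$

The last step holds because $\cos^2\theta-s_+^2$ equals $f$ up to $\theta_g$ and decreases beyond it. Equality requires $\theta=\theta_c$ and $\cos m=1$.

In both cases $\bar c\le\min(1,\sqrt{\bar s^2+V_c})$. For $V\ge V_c$, Eq. (7) therefore yields

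$$\delta P\ge2\big(\sqrt{1+V-V_c}-1\big). \tag{9}$$

Equations (7) and (8) also imply a rigidity property.

**(R)** *Consider a sequence of passages whose parameters tend to a threshold point $(l,V_c(l))$, $0<l<2$. If $\limsup\delta P\le0$, then $\theta\to\theta_c$ and $\cos m\to1$. In particular $P\to0$ at both ends of the passages.*

By (1), $P\ge\sqrt V-1$ just after a passage and $P\le1-\sqrt V$ just before one. This gives $N\le1$ for $V>1$. Applying (9) to the $N-2$ intermediate passages gives (6).

Next, an orbit with finitely many passages is not trapped. Otherwise all its late collisions involve one edge, say the right one. Then $v$ increases, and it stays negative because the particle would otherwise leave. The relative speeds are thus bounded. Each transmission raises $v$ by $V/(u+s)$, so only finitely many transmissions occur. Afterwards $x$ is strictly decreasing and $x\ge\sin t+h$ at all times. This forces $x>1+h$, where no collision is possible.

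Hence nothing is trapped for $V>V_c$, while a symmetric orbit exists for $V\le V_c$.

Finally let $V=V_c$, and let an orbit be trapped in both time directions. Then $P$ is bounded and nondecreasing, so $\delta P\to0$ in both directions. By (R), $P\to0$ in both directions, and so $P\equiv0$. Every passage then has $\theta=\theta_c$ and $\cos m=1$. ∎

### B. The stable island

**Theorem 2.** *The central orbit is elliptic throughout $\mathcal T$. The multipliers of $F$ are $e^{\pm2\pi i\rho}$, where*

$$\sin^2\pi\rho=\Big(1-\frac{\theta\sigma w}{s^2}\Big)\Big(1-\frac{\alpha\sigma w}{c^2}\Big). \tag{10}$$

*At fixed width, $\rho$ decreases strictly from $1/2$ to $0$ as $V$ grows from $0$ to $V_c$. For every $l\in(0,2)$ and all but finitely many $V\in(0,V_c)$, the orbit is enclosed by arbitrarily small invariant curves. It is then stable, and all nearby orbits are trapped.*

*Proof.* Insert $\xi_n^\pm=\lambda^n\xi^\pm$ into the linear part of (5):

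$$(1-2a+\gamma)\,\xi^\pm+(1-\gamma\lambda^{\pm1})\,\xi^\mp=0. \tag{11}$$

The determinant vanishes when

$$\gamma(2-\lambda-\lambda^{-1})=(1-2a+\gamma)^2-(1-\gamma)^2=4\gamma D .$$

The trace of the linearized map is therefore $2-4D$. Together with the monotonicity of $a$ and $b$, this proves the statements about $\rho$.

For stability we use Moser's twist theorem [13]. An elliptic fixed point of an analytic area-preserving map is enclosed by arbitrarily small invariant curves if $\lambda^3,\lambda^4\ne1$ and the first Birkhoff coefficient $\tau$ is nonzero. We first show that $\tau\ne0$ near the threshold.

At $a=1$ we have $\gamma=1/b\ne1$. By (11), the double multiplier $1$ then has the single eigendirection $\xi^+=\xi^-$. Hence $Q=(\xi^-+\xi^+)/2$ and $R=Q-Q\circ F^{-1}$ are local coordinates for $a$ near $1$. In them $F$ takes the form

$$R_{n+1}=R_n+g(Q_n,R_n),\qquad Q_{n+1}=Q_n+R_{n+1},$$

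$$g=-4DQ+\kappa Q^2+O(|QR|+R^2+|Q|^3). \tag{12}$$

To find $\kappa$ at the threshold, keep $l$ and the origin of $Q$ fixed, and follow the fixed points $Q=\theta-\theta_c$, $R=0$, $V=f(\theta)$. Their Jacobian $1+g_R$ equals one, so their trace is $2+g_Q$. Differentiating at $\theta_c$, where $f'=0$, gives

$$\kappa=2(1-b)\,a'>0 .$$

With $4D=\pm\nu^2$, $Q=\nu^2\hat Q/\kappa$ and $R=\nu^3\hat R/\kappa$ we obtain

$$F={\rm id}+\nu\,(\hat R,\ \mp\hat Q+\hat Q^2)+O(\nu^2). \tag{13}$$

For the upper sign the vector field in (13) has a center, with frequency $1-\frac5{12}r^2+\dots$ at amplitude $r$. The logarithm of the 3-jet of $F$, divided by $\nu$, differs from this field by $O(\nu)$. Thus $\tau\ne0$ for small $\nu$.

Up to a nonzero normalization, $\tau$ is a rational function of $\lambda$ and of the Taylor coefficients of $F$ through third order. These coefficients are analytic on the *closed* interval $[\theta_0,\theta_c]$, since $\theta\alpha cs\neq0$ there. The multiplier $\lambda$ is analytic in the interior. At each end it is analytic in the square root of the distance to that end. So $\tau$ is meromorphic in a local parameter at every point of a compact interval. It is not identically zero, and hence has finitely many zeros. We exclude these and the two heights with $\rho=1/3$ and $\rho=1/4$. ∎

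As $V$ decreases, $\rho$ passes once through each of the values $(n-1)/2n$, $n=2,3,\dots$. Their reduced denominators are $4,3,8,5,12,7,\dots$, which is the sequence of sub-island numbers observed in [4].

### C. Sub-islands and horseshoes

By a *horseshoe* we mean a hyperbolic invariant Cantor set on which an iterate of $F$ is conjugate to a full shift. It implies positive topological entropy and persists under small changes of the parameters.

**Theorem 3.**

*(i) Let $p/q\in(0,1/2)$ be a reduced fraction with $q\ge5$. Except at isolated widths, an elliptic and a hyperbolic orbit of $F$-period $q$ branch off the central orbit at $\rho=p/q$. At $\rho=1/3$ the central orbit is unstable, again except at isolated widths.*

*(ii) The map $F$ has a horseshoe for an open and dense set of parameters in $\mathcal T$. For a dense $G_\delta$ set it has one in every neighborhood of the central orbit.*

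Part (i) shows that the exceptional set in Theorem 2 cannot be dropped. The proof takes six steps. We treat the threshold $D=0$ along with the resonances, because it is needed in Section IV.

**Step 1: The complex resonance curves are connected.** Fix $0<D<1$, and put $K=1-D$ and $Z=\alpha T$. Since $\omega=b/Z$, the condition $(1-a)(1-b)=D$ becomes

$$(Z-b)^2(K-b)=\frac\theta\alpha\,Z^2\,b(1-b). \tag{14}$$

This cubic in $b$ defines a three-sheeted covering of the complex $\theta$ plane. Put $\theta=n\pi-\zeta/(n\pi)$ and let $n\to\infty$. Then $Z\to\zeta$ and $\theta/\alpha\to-1$, locally uniformly in $\zeta$. The limit of (14) is

$$(b^2-K)\zeta^2-2b(b-K)\zeta+b^2(b-K)=0 .$$

As a quadratic in $\zeta$, this polynomial has coprime coefficients. Its discriminant $4b^3(1-b)(b-K)$ is not a square, so the polynomial is irreducible. Hence finitely many loops in the $\zeta$ plane permute the three roots $b$ transitively. For large $n$ the same loops do so for (14), and the covering is connected.

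For the threshold we use the two-sheeted curve $a=1$, that is, $(1-\omega)^2=\theta T\omega$. Its discriminant $\theta T(\theta T+4)$ has a simple zero at $\theta=\pi$, so it is connected too.

From each curve we remove the isolated points where $\theta\alpha c\sigma s=0$ or where the root of (14) is multiple. The remainder $\mathcal R$ is connected, and $(\theta,D)$ are local holomorphic parameters near it. No physical point is removed: there $0<\omega<1$, $a\le1$ and $b<1$, so that $\partial D/\partial\omega<0$.

**Step 2: Each curve ends at a Hénon map.** Put $\varepsilon=1/\theta$ and $\omega=\Omega/\varepsilon$. Treat $(\varepsilon,T)$ as independent parameters near $(0,i)$. This point is approached along $\theta=it$, $t\to+\infty$. We have

$$a=\frac{T\Omega}{(\Omega-\varepsilon)^2},\qquad \gamma=\frac{\varepsilon^2}{(\pi\varepsilon/2-1)(\Omega-\varepsilon)^2},\qquad 1-a=\frac{D\gamma}{\gamma-a}.$$

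At $\varepsilon=0$ the last equation has the simple root $\Omega=T$. It therefore defines a holomorphic branch $\Omega(\varepsilon,T,D)$, on which $(1-a)/\gamma\to-D$ as $\varepsilon\to0$.

The functions $W$ and $\alpha\Pi$ are holomorphic at $\varepsilon=0$, where $W=-\Omega(\xi+\xi^{\rm in})/2$. The term $N_1$ is the nonlinear part of

$$\frac{2\Omega(C-1-W)+\varepsilon W(2C-W)}{(\Omega-\varepsilon)^2},$$

so $N_1=-\xi^2/T+O(\xi^3)$ at $\varepsilon=0$.

Now substitute $\xi_n^\pm=\frac12\gamma T(X_n\pm\gamma M_n)$ into (5) and divide by $\gamma^2T/2$. The resulting equations are holomorphic at $\varepsilon=0$, where they reduce to

$$X_{n\pm1}=(1-2D)X_n-\tfrac12X_n^2\mp2M_n .$$

These can be solved for $(X_{n+1},M_{n+1})$ in terms of $(X_n,M_n)$. In the coordinates $(X,M)$ the family $F$ thus extends holomorphically to $\varepsilon=0$, where it is the Hénon map

$$X_{n+1}+X_{n-1}=2\cos\mu\;X_n-X_n^2,\qquad\cos\mu=1-2D. \tag{15}$$

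The invariant area form, normalized at the origin, extends as well and becomes $dX\wedge dM$.

**Step 3: The resonances are nondegenerate.** Let $\mu=2\pi p/q+\delta$ with $q\geq3$. We use the resonant normal form [14]. There are canonical coordinates $z_{1,2}=\sqrt I\,e^{\pm i\varphi}$, locally holomorphic in the parameters, with the following property. Up to $O(|z|^q)$, the map $F$ is the rotation by $2\pi p/q$ composed with the time-one map of

$$H=H_0(I)+A_+z_1^q+A_-z_2^q,\qquad H_0=\delta I+\tfrac12\tau I^2+\dots \tag{16}$$

Here $H_0$ has degree at most $q/2$. At $\delta=0$ the product $A_+A_-$ is a holomorphic function on $\mathcal R$, and so is $\tau$ if $q\ge5$. We evaluate both for the map (15).

The ansatz $X=r\cos\psi+r^2(e_0+e_2\cos2\psi)+\dots$ gives the known frequency shift (cf. [15])

$$-\frac{(1+4\cos\mu)\,r^2}{8\sin\mu\,(1-\cos\mu)(1+2\cos\mu)} .$$

It vanishes only if $2\cos\mu=-1/2$. This cannot happen at a resonance, where $2\cos\mu$ is an algebraic integer. So $\tau\neq0$ for $q\ge5$.

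Suppose that $A_+=0$, and put $\lambda=e^{2\pi ip/q}$. The axis $z_2=0$ is then invariant up to $O(z_1^q)$, with dynamics $z_1\mapsto\lambda z_1$. This yields a series $X(z)=\sum_{j\geq1} c_jz^j$ with $c_1=1$ that solves

$$X(\lambda z)+X(z/\lambda)=2\cos\mu\,X(z)-X(z)^2$$

through order $q-1$. Comparing coefficients,

$$(2\cos\mu-2\cos j\mu)\,c_j=\sum_{k=1}^{j-1}c_kc_{j-k}. \tag{17}$$

These equations determine $c_2,\dots,c_{q-2}$ in $\mathbb Q(\lambda)$. For $j=q-1$ they require the sum on the right to vanish. By Galois conjugation it would then vanish for $p=1$ as well. But for $p=1$ the factors on the left are positive for $2\le j\le q-2$, so all these $c_j$ are positive, a contradiction. Hence $A_+\ne0$, and likewise $A_-\ne0$.

By Steps 1 and 2, the zeros of $A_+A_-$, and of $\tau$ for $q\geq5$, are isolated on $\mathcal R$. On the threshold curve the same holds for $\kappa$, which equals $-1$ for (15). We remove these zeros and call the connected remainder $\mathcal R^*$.

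For $q=3$, a nonzero cubic resonant term makes the fixed point unstable [13,14]. This proves the last statement of (i).

**Step 4: The splitting function.** Let $q\ge5$. After a shift of $\varphi$, the resonant part of (16) is $AI^{q/2}\cos q\varphi$ with $A^2=4A_+A_-$. For small $\nu>0$, define $I_0$ and then $\delta$ by

$$\nu^2=q^4\tau A\,I_0^{q/2},\qquad H_0'(I_0)=0 .$$

In the first equation $\tau$ and $A$ are taken at $\delta=0$. Put $\phi=q\varphi$ and $I=I_0+\nu J/(q^2\tau)$. On bounded complex sets of $(\phi,J)$,

$$G:=F^q={\rm id}+\nu\,(J,\ \sin\phi)+o(\nu). \tag{18}$$

Indeed, with $r=|I_0|^{1/2}$, the remainder of the normal form contributes $O(\nu r)$. The variation of the coefficients with $I$ and $\delta$ contributes $O(\nu r^2+\nu r^{q/2-2})$. The estimate is locally uniform on $\mathcal R^*$, and uniform near $(\varepsilon,T)=(0,i)$ in the coordinates of Step 2.

At a physical point we choose a real normal form with $\tau A>0$, which a shift of $\varphi$ by $\pi/q$ can always achieve. Then $I_0>0$ and $\delta$ is real. The saddle and the center of the pendulum field in (18) give the two periodic orbits. This completes the proof of (i).

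On the threshold curve we take instead $G=F$ and the lower sign in (13).

In both cases $G={\rm id}+\nu Y+o(\nu)$, where $Y$ is a fixed vector field with a separatrix $\Gamma$. For (18), $\Gamma$ joins the saddles $(0,0)$ and $(2\pi,0)$. For (13), it is a homoclinic loop in $\hat Q<0$.

By the convergence of Euler's method, $G^{\lfloor1/\nu\rfloor}$ tends to the time-one map of $Y$ on a complex neighborhood of $\overline\Gamma$. We apply the stable manifold theorem with holomorphic parameters to this iterate (cf. [16]). Its saddles are locally unique, so they are fixed by $G$. A fixed number of further iterations carries their manifolds to a chosen point of $\Gamma$.

Thus for $0<\nu<\nu_0$ the unstable and stable manifolds near that point are graphs over a fixed complex disc. Their difference $\Delta$ is holomorphic on the disc and in $\theta$, and analytic in $\nu$. At the Hénon end it is holomorphic in $(\varepsilon,T)$. The bound $\nu_0$ is locally uniform, including at that end.

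**Step 5: The splitting function is not identically zero.** Suppose $\Delta\equiv0$ for all real $\theta$ near a physical point of $\mathcal R^*$ and all small $\nu$. Join this point by a path in $\mathcal R^*$ to $\theta=it_0$ on the branch of Step 2, with $t_0$ large. Cover the path by finitely many discs, and continue the roots chosen in Step 4 along it. By the identity theorem, the separatrices coincide for small $\nu$ in each disc in turn. This property does not depend on the normalizing coordinates.

By analyticity, $\Delta$ then vanishes on the entire half-line $\theta=it$, $t\ge t_0$, for all $\nu$ below the uniform bound $\nu_0$. Let $t\to\infty$ at fixed $\nu$. We obtain a map (15), possibly with complex $\mu$, for which the unstable manifold of one periodic saddle shares a disc with the stable manifold of another, or of the same one.

This contradicts Ushiki's theorem [11]. We include a proof that covers complex $\mu$.

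On a bounded orbit of (15), $S=\sup|X_n|$ obeys $S^2\le(2+2|\cos\mu|)S$. So all bounded orbits lie in one bounded set. Parametrize the two manifolds by injective entire immersions $\Phi_u,\Phi_s:\mathbb C\to\mathbb C^2$. Let $U\subset\mathbb C$ be the open set on which locally $\Phi_u=\Phi_s\circ\chi$ with $\chi$ holomorphic. The function $\chi$ is single-valued by injectivity.

Points of $\Phi_u(U)$ have bounded orbits, whereas $\Phi_u$ and $\Phi_s$ are unbounded. Hence $U$ and $\chi(U)$ each omit a disc. If $U$ is nonempty, let $\psi$ be the universal covering of one of its components by the unit disc. Both $\psi$ and $\chi\circ\psi$ are Möbius images of bounded functions. By the theorems of Fatou and of F. and M. Riesz, they have finite limits $\zeta_u,\zeta_s$ along some common radius.

The covering property gives $\zeta_u\notin U$. On the other hand, the germs of the two curves at $\zeta_u$ and $\zeta_s$ share points accumulating at their base point. They therefore coincide, so $\zeta_u\in U$. This contradiction shows that $U$ is empty.

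Consequently, near every physical point of $\mathcal R^*$, the real parameters $(\theta,\nu)$ with coinciding separatrices lie in the zero set of a nontrivial analytic function. They form a relatively closed set of measure zero.

**Step 6: Splitting implies a horseshoe.** Fix real parameters outside this set. We first show that $\Delta$ changes sign.

Form a path $\mathcal C$ that follows the unstable manifold from its saddle, crosses to the stable manifold by a short segment where $\Delta\ne0$, and follows it to its saddle. The saddles belong to a single $F$-orbit, so $\mathcal C+F\mathcal C+\dots+F^{q-1}\mathcal C$ is closed. At the threshold, take $q=1$. Area preservation implies that $G\mathcal C-\mathcal C$ encloses zero signed area. This loop bounds the gap between the two graphs over one iteration step, so $\Delta$ takes both signs.

The two analytic curves therefore cross, with contact of finite order. To obtain a transverse crossing we use a known argument, cf. [17]. By Moser's theorem [18], there are analytic coordinates near a saddle in which

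$$G(\eta_1,\eta_2)=(\Lambda\eta_1,\eta_2/\Lambda),\qquad \Lambda=\Lambda(k)>1,\quad k=\eta_1\eta_2 .$$

Iterating the crossing with $F$ and $F^{-1}$ gives an unstable arc that crosses the $\eta_2$ axis and a stable arc that crosses the $\eta_1$ axis. After a choice of signs, both enter the quadrant $\eta_1,\eta_2>0$. There they are given by $\log\eta_2=L_u(k)$ and $\log\eta_1=L_s(k)$, with convergent series in fractional powers of $k$.

The $n$th image of the first arc meets the second when

$$n=n(k):=\frac{L_u(k)+L_s(k)-\log k}{\log\Lambda(k)} .$$

As $k\downarrow0$ we have $n(k)\to\infty$ and $k\,n'(k)\to-1/\log\Lambda(0)$. For every large integer $n$ there is thus a simple root, which is a transverse homoclinic point. The Smale–Birkhoff theorem [19] gives a horseshoe containing the saddle.

The curves $\rho=p/q$ with $q\ge5$ are dense in $\mathcal T$ by Theorem 2, and $\mathcal R^*$ omits only isolated points of each. The horseshoes just constructed approach the central orbit as $\nu\to0$. Hence, for each $j$, the parameters with a horseshoe at distance less than $1/j$ from the central orbit form an open and dense set. Baire's theorem completes the proof of (ii). ∎

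## IV. Scattering dynamics

A horseshoe enclosed by invariant curves cannot be reached by incoming particles. Just below the threshold there is a horseshoe that can be reached. It belongs to the second symmetric orbit, with $\theta>\theta_c$. This orbit has $a>1$ and $D<0$, and is therefore a saddle.

**Theorem 4.** *Every threshold point $(l,V_c(l))$, $0<l<2$, has a neighborhood in which the scattering is chaotic for all parameters in $\mathcal T$ outside a relatively closed set of measure zero. More precisely, there is a smooth arc of initial conditions whose orbits all arrive from infinity. The arc contains a Cantor set of trapped orbits that converge to a horseshoe. Each point of this set is a limit of points on the arc whose orbits escape.*

*Proof.* Since $\kappa>0$, all physical threshold points belong to $\mathcal R^*$. For $\theta>\theta_c$ we have $f'\neq0$, so $(\theta,\nu)$ are analytic coordinates on the part of $\mathcal T$ near the threshold. By Steps 4–6, the saddle belongs to a horseshoe outside an exceptional set of the stated kind. We must connect the saddle to infinity.

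Center the coordinates (12) at the saddle, so that $-4D=\nu^2$. Choose first $\beta>0$ and then $Q_0>0$ small. For all small $\nu$,

$$0<g\le\beta^2Q\qquad\text{whenever}\qquad 0<R\le\beta Q,\quad Q\le Q_0 .$$

In this cone $R$ increases, and

$$\frac{R_{n+1}}{Q_{n+1}}\le\frac{\beta+\beta^2}{1+\beta+\beta^2}\le\beta .$$

The unstable branch with $Q>0$ starts in the cone, since its slope is $\nu+O(\nu^2)$. Every orbit on this outer branch therefore reaches $Q_0<Q\le2Q_0$.

The corresponding passage is at a fixed distance from the critical one. Property (R) now has two consequences for parameters close to the threshold point:

1. This passage gains $\delta P>2P_0$, where $P_0>0$ does not depend on the parameters.
2. Every passage with $|P|\ge P_0$ at either end gains at least a fixed positive amount.

If $P\le-P_0$ held before our passage, the second statement would give $P\le-P_0$ throughout the past. This is impossible, because the orbit comes from the saddle, on which $P=0$. So $P>P_0$ after the passage.

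All later passages then increase $P$ by a fixed amount. As in Theorem 1, there are finitely many of them and finitely many further collisions. The particle escapes with speed greater than $P_0$. The same holds for all nearby orbits, since they too leave this passage with $P>P_0$.

The time reversal $x(t)\mapsto-x(-t)$ now gives a point on the stable manifold of the saddle, all of whose neighbors arrive from infinity. Take a short arc through this point, transverse to the stable manifold. By the inclination lemma [19], its images accumulate in the $C^1$ sense on the unstable manifold. They therefore cross the stable manifolds of the horseshoe in a Cantor set.

Each point of this set is a limit of transverse intersections of the arc with the stable manifold of the saddle. On one side of every such intersection, nearby orbits follow the outer unstable branch and escape. ∎

By contrast, for $V>V_c$ no orbit is trapped, and (6) bounds the number of passages uniformly over all initial conditions. The curve $V_c(l)$ is therefore the exact onset of chaotic scattering as well as of trapping.

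## V. Summary and outlook

The outward velocity is a Lyapunov function of the driven barrier for $V\ge V_c(l)$. This turns the existence condition for one periodic orbit, found in [4], into a necessary and sufficient condition for trapping of any kind. Below the threshold, Eq. (10) gives the rotation number of the central orbit and locates all its resonances. A stable island exists at all but finitely many heights for each width. Horseshoes exist on an open and dense subset of the trapping region, and they are accessible to incoming particles for almost all parameters near the threshold.

We have not shown that horseshoes exist at every point of $\mathcal T$, or that they are accessible from outside far below the threshold. The algebraic dwell time distribution and the uncertainty dimension reported in [4] also remain numerical results. The continuation argument needs only a connected complex resonance curve with a Hénon limit, so it may apply to other impact systems whose maps are known only implicitly.

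## Appendix: Collisions do not accumulate

Put $y=x-\sin t$. The quantity $(\dot y^2+V\mathbf 1_{\rm inside})^{1/2}$ is continuous at collisions and changes at a rate of at most one. Speeds are therefore bounded on bounded time intervals.

Suppose that collision times $t_k$ increase to a finite limit $t_*$. Eventually they involve only one edge. The velocity changes then have one sign, and those of transmissions are bounded away from zero. So eventually all collisions are reflections.

For two successive reflections at the times $m\mp d$, the relative speeds satisfy

$$u_k+u_{k+1}=2|\sin m|\sin d,\qquad |u_{k+1}-u_k|=2|\cos m|\Big(\frac{\sin d}d-\cos d\Big).$$

For large $k$ we have $|\cot m|\le1/(t_*-m)$ and $1/d-\cot d\le d/2$. With $r=d/(t_*-m)$ this gives

$$\frac{u_{k+1}}{u_k}\ge\frac{2-r}{2+r}\ge\sqrt{\frac{1-r}{1+r}}=\sqrt{\frac{t_*-t_{k+1}}{t_*-t_k}} .$$

Hence $u_k$ is at least a positive constant times $\sqrt{t_*-t_k}$. This contradicts $u_k\le2d\le t_*-t_k$.
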